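\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{note}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}_q}
\newcommand{\Pinv}{P^{(\mathrm{inv})}}

\begin{document}

\title{A Short Proof of the Distance Bound for\\ Codes with Local Regeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A code with local regeneration repairs a failed node inside a small group of
nodes which themselves form a regenerating code. Kamath, Prakash, Lalitha and
Kumar bounded the minimum distance of such codes, and more generally of vector
codes whose local codes accumulate rank uniformly. We prove their bound in full
generality by an induction whose step is a single application of submodularity.
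The proof allows the local codes to overlap arbitrarily, has no case analysis,
and uses no inequality between partial sums of the rank profile. The statement
proved by the induction also yields the structure of optimal codes. A short
proof that the bound is attained is included for completeness.
\end{abstract}

\section{Introduction}\label{sec:intro}

The cost of replacing a node in a distributed storage network can be measured by
the amount of data downloaded or by the number of nodes contacted. Regenerating
codes~\cite{Dim} address the first cost and codes with locality~\cite{Gop} the
second. The monograph~\cite{Ram} covers both subjects.

\subsection{Regenerating Codes}

A regenerating code stores $\alpha$ symbols of $\F$ in each node. Any $r$ nodes
determine the file, and a lost node is rebuilt from $\beta$ symbols sent by each
of $d$ helpers. The two extreme cases are the minimum storage (MSR) and minimum
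bandwidth (MBR) codes. In a linear exact-repair code of either kind, the rank of
a set of nodes depends only on its size~\cite{Sha}. For $j\le r$, the $j$th node
adds $\alpha$ to the rank in the MSR case and $\alpha-(j-1)\beta$ in the MBR
case. Later nodes add nothing. Dependence of rank on size alone is called
\emph{uniform rank accumulation} (URA).

\subsection{Codes with Locality}

Gopalan et al.~\cite{Gop} bounded the distance of scalar codes with locality by
greedily collecting local codes into a large set of deficient rank. Their bound
was extended to local distance $\delta>2$ in~\cite{Pra} and to vector alphabets
in~\cite{Pap}. Regenerating codes were introduced as local codes by Kamath et
al.~\cite{KPLK} and, independently, by Rawat et al.~\cite{Raw}. The main bound
of~\cite{KPLK}, Theorem~5.1 there, applies to URA local codes with any rank
profile, and so covers MSR and MBR locality together. The constructions
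of~\cite{KPLK} attain it, as do the later ones of~\cite{Kam13,Kri}.

\subsubsection{Earlier Proofs and Related Work}

The bound is immediate when the local codes have disjoint supports, so the
difficulty lies in the overlaps. The only proof for general profiles that we know
of is the greedy one in~\cite{KPLK}; the papers~\cite{Kam13,Kri} quote the bound
from there.

Several ingredients of our proof have precedents. Enlarging a set by coordinates
of a local code goes back to~\cite{Gop}, and the function $P$ below is
from~\cite{KPLK}. Entropy and submodularity are used for locality bounds
in~\cite{Pap,Wes}. Bounding a code through its shortened codes is the method of
Cadambe and Mazumdar~\cite{Cad}, and is applied recursively in the rank metric
in~\cite{Gar}. The closest idea is the device in~\cite{Cad} of padding a union of
overlapping repair sets to a prescribed size. Arbitrary padding does not suffice
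for a general profile, since $c$ padding nodes can add more rank than an overlap
of $c$ nodes saves. What we contribute is an induction hypothesis under which the
two amounts cancel exactly.

Section~\ref{sec:overview} summarizes the results and
Section~\ref{sec:vector} fixes notation. The bound and the structure of optimal
codes are proved in Section~\ref{sec:locality}. Sections~\ref{sec:exist}
and~\ref{sec:quasi} give two complements, whose proofs are in the appendices.

\section{Overview of Results}\label{sec:overview}

\subsection{Results in Summary}

\begin{itemize}
\item \emph{The URA Bound.} Theorem~\ref{thm:main} and Corollary~\ref{cor:size}
are Theorem~5.1 and Corollary~5.2 of~\cite{KPLK}, with the same hypotheses and
conclusions. Their proof, through Lemma~\ref{lem:key}, is the purpose of this
paper.
\item \emph{Optimal Codes.} The same lemma gives the structure theorem
of~\cite{KPLK} for codes that meet the bound (Theorem~\ref{thm:structure}).
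\item \emph{Complements.} The bound is attained over large fields
(Theorem~\ref{thm:exist}), and our induction also gives the remaining distance
bounds of~\cite{KPLK} (Theorem~\ref{thm:quasi}). These statements are known, and
the proof of the URA bound does not use them.
\end{itemize}

\subsection{Comparison of Proofs}

In~\cite{KPLK}, whole local codes are collected until the rank is about to become
full, and part of one more is then added. The rank increments are bounded by
trailing sums of the profile, except for the last, which needs its own estimate.
Two inequalities on partial sums are then used to merge these bounds.

We instead count the nodes that a set $T$ lacks before the minimum distance
forces it to have full rank. This count, taken modulo the local length,
prescribes the size of a subset $B$ of a local code to adjoin. If $B$ meets $T$
in $c$ nodes, then the new count is $c$ modulo the local length, and $T\cap B$ is
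itself a set of $c$ nodes in a local code. Its rank is therefore exactly the
allowance needed for those $c$ missing nodes. Nothing has to be merged afterwards;
see Table~\ref{tab:compare}.

\begin{table}[h]
\caption{Ingredients of the Two Proofs of the URA Bound}\label{tab:compare}
\centering
\begin{tabular}{|l|l|l|}\hline
 & Proof in~\cite{KPLK} & Present proof\\ \hline
Steps & whole local codes, then a special last step & one kind of step\\ \hline
Functions & leading sums $P$ and trailing sums $Q$ & $P$\\ \hline
Facts on the profile & periodicity, $P(s+s')\le P(s)+P(s')$, & periodicity\\
 & and $P(s)+Q(s')\le P(s+s')$ & \\ \hline
\end{tabular}
\end{table}

\section{Vector Codes}\label{sec:vector}

A \emph{vector code} of length $n$ is an $\F$-subspace
$\C\subseteq(\F^\alpha)^n$. Let $K\ge1$ be its dimension over $\F$, and let
$d_{\min}$ be the least number of nonzero vector symbols in a nonzero codeword.
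Throughout, we put
\[
N=n-d_{\min}+1 .
\]
Fix a $K\times n\alpha$ generator matrix. For $T\subseteq[n]$, let $W_T$ be the
span of the columns belonging to the nodes in $T$, and let $\rho(T)=\dim W_T$.
This is the dimension of the restriction $\C|_T$. We use two elementary facts.

First, $W_{A\cup B}=W_A+W_B$ and $W_{A\cap B}\subseteq W_A\cap W_B$, so
\begin{equation}\label{eq:submod}
\rho(A\cup B)+\rho(A\cap B)\le\rho(A)+\rho(B).
\end{equation}
Second, $\rho(T)<K$ if and only if a nonzero codeword vanishes on $T$. Hence
\begin{equation}\label{eq:dist}
\rho(T)=K\quad\text{whenever }|T|\ge N,
\end{equation}
while some set of $N-1$ nodes has rank less than $K$.

\begin{defn}
A vector code has the \emph{URA property}, with \emph{profile}
$(a_1,a_2,\dots)$, if for every $j$, every set of $j$ nodes has rank
$a_1+\dots+a_j$.
\end{defn}

\section{Locality in Vector Codes}\label{sec:locality}

Fix $r\ge1$ and $\delta\ge2$, and let $n_L=r+\delta-1$.

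\begin{defn}[\cite{KPLK}]
The code $\C$ has \emph{$(r,\delta)$ information locality} if there are distinct
sets $S_i\subseteq[n]$, $i\in\mathcal L$, each of size at most $n_L$, such that
every local code $\C|_{S_i}$ has distance at least $\delta$ and
$\rho(\bigcup_iS_i)=K$. It belongs to the class $\mathcal U$ if, moreover, the
local codes all have length $n_L$, distance $\delta$, and the URA property with
one common profile $(a_1,\dots,a_{n_L})$.
\end{defn}

The sets $S_i$ may overlap and need not cover $[n]$. For $\C\in\mathcal U$, let
$K_L=a_1+\dots+a_{n_L}$. Repeat the profile with period $n_L$, and let $P(s)$ be
the sum of the first $s$ terms, with $P(0)=0$. By these definitions,
\begin{align}
\rho(B)&=P(|B|) &&\text{for } B\subseteq S_i, \label{eq:local}\\
P(un_L+c)&=uK_L+P(c) &&\text{for } u\ge0,\ 0\le c\le n_L. \label{eq:period}
\end{align}
Let $\Pinv(K)$ be the least $s$ for which $P(s)\ge K$.

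\subsection{Upper Bound on Minimum Distance}

\begin{thm}\label{thm:main}
Every $\C\in\mathcal U$ satisfies
\begin{equation}\label{eq:main}
d_{\min}\le n-\Pinv(K)+1 .
\end{equation}
In particular, if $K_L$ divides $K$, then
\begin{equation}\label{eq:div}
d_{\min}\le n-\frac{K}{K_L}\,r+1-\Big(\frac{K}{K_L}-1\Big)(\delta-1).
\end{equation}
\end{thm}

\begin{cor}\label{cor:size}
Every $\C\in\mathcal U$ satisfies $K\le P(n-d_{\min}+1)$.
\end{cor}

Both statements come from the case $T=\emptyset$ of the next lemma.

\begin{lem}\label{lem:key}
If $\C\in\mathcal U$, then every $T\subseteq[n]$ with $|T|\le N$ satisfies
\begin{equation}\label{eq:key}
K\le\rho(T)+P(N-|T|).
\end{equation}
\end{lem}

\begin{IEEEproof}
Suppose not, and let $T$ be a largest counterexample. Then $\rho(T)<K$. Hence
$|T|<N$ by~\eqref{eq:dist}, and some $S_i$ is not contained in $T$. Write
\[
N-|T|=un_L+b,\qquad u\ge0,\quad 1\le b\le n_L .
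\]
Choose $B\subseteq S_i$ with $|B|=b$ and $B\not\subseteq T$, and let
$c=|T\cap B|$. The set $T\cup B$ is larger than $T$, and
$N-|T\cup B|=un_L+c\ge0$. It therefore satisfies~\eqref{eq:key}, and so
\begin{align*}
K&\le\rho(T\cup B)+P(un_L+c)\\
 &=\rho(T\cup B)+\rho(T\cap B)+uK_L &&\text{by \eqref{eq:period} and \eqref{eq:local}}\\
 &\le\rho(T)+\rho(B)+uK_L &&\text{by \eqref{eq:submod}}\\
 &=\rho(T)+P(N-|T|) &&\text{by \eqref{eq:local} and \eqref{eq:period}}.
\end{align*}
This contradicts the choice of $T$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:size}]
Taking $T=\emptyset$ gives $K\le P(N)$, which is the corollary. Thus
$N\ge\Pinv(K)$, which is~\eqref{eq:main}. A local code has distance exactly
$\delta=n_L-r+1$, so any $r$ of its nodes have full rank and some $r-1$ do not:
\begin{equation}\label{eq:r}
P(r-1)<P(r)=K_L .
\end{equation}
If $K=mK_L$, then \eqref{eq:period} and~\eqref{eq:r} give
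$\Pinv(K)=(m-1)n_L+r$, and \eqref{eq:main} becomes~\eqref{eq:div}.
\end{IEEEproof}

\begin{example}
Take MBR local codes with profile $(4,3,2,0,0)$, and let $N=8$. Starting from
the empty set, the induction first takes three nodes of a local code, of rank
$9$. Five nodes remain, so it next takes a whole local code. If this code
contains two of the nodes already taken, the rank grows by at most $9-7$, and two
nodes remain. Two new nodes from one local code add at most $7$. The two
occurrences of $7$ cancel, leaving $K\le18=P(8)$.
\end{example}

\begin{note}
Linearity is not needed in Lemma~\ref{lem:key}. For an arbitrary code, let
$K=\log_q|\C|$ and let $\rho(T)$ be the $q$-ary entropy of the restriction to $T$
of a uniformly random codeword. Then $\rho$ is monotone and
satisfies~\eqref{eq:submod} and~\eqref{eq:dist}. The same proof gives
$K\le P(N)$ whenever the sets $S_i$ have size $n_L$, satisfy~\eqref{eq:local},
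and together determine the codeword.
\end{note}

\subsection{Structure of Optimal Codes}

As in~\cite{KPLK}, a code is \emph{distance-optimal} if $N=\Pinv(K)$ and
\emph{rate-optimal} if $K=P(N)$. Let $V_i=W_{S_i}$. Applying~\eqref{eq:submod}
to two $j$-subsets of $S_i$ that share $j-1$ nodes gives $a_{j+1}\le a_j$ for
$1\le j<n_L$. Together with~\eqref{eq:r}, this shows that
\begin{equation}\label{eq:mono}
a_1\ge\dots\ge a_r>0=a_{r+1}=\dots=a_{n_L}.
\end{equation}

\begin{thm}[cf.\ {\cite[Thm.~5.4]{KPLK}}]\label{thm:structure}
Let $\C\in\mathcal U$ be distance-optimal and rate-optimal, with $K>K_L$, and let
$u=\lceil K/K_L\rceil-1$. Suppose that $a_1>a_2$ or that $K_L\mid K$. Then
\begin{enumerate}
\item[(a)] the supports $S_i$ are pairwise disjoint;
\item[(b)] the sum of any $u$ of the spaces $V_i$ is direct, and the sum of any
$u+1$ is $\F^K$. In particular, no $V_i$ lies in the sum of $u$ others, and if
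$K_L\mid K$ then the sum of any $u+1$ is direct.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
Since $P(N-1)<K=P(N)$, we have $N=un_L+b$ with $1\le b\le r$ and
$K=uK_L+P(b)$. Also $u\ge1$, and $b=r$ if $K_L\mid K$.

(a) Suppose that $c=|S_i\cap S_j|$ satisfies $0<c<n_L$, and let
$t=\min\{b,n_L-c\}$. Let $B$ consist of $S_i\cap S_j$ and $t$ further nodes of
$S_j$. Then $|S_i\cup B|=n_L+t\le N$, so Lemma~\ref{lem:key}
and~\eqref{eq:submod} give
\[
K_L+P(b)-P(b-t)\ \le\ \rho(S_i\cup B)\ \le\ K_L+P(c+t)-P(c).
\]
Thus $\sum_{k=1}^t a_{b-t+k}\le\sum_{k=1}^t a_{c+k}$. As $c\ge b-t$,
\eqref{eq:mono} forces these sums to agree term by term. The last terms give
$a_{c+t}=a_b>0$, so $c+t\le r<n_L$, and hence $t=b<r$. The first terms now give
$a_1=a_{c+1}$, so $a_1=a_2$. Both alternatives in the hypothesis are
contradicted.

(b) By (a), the union of $u$ supports has $N-b$ nodes. By Lemma~\ref{lem:key} its
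rank is at least $K-P(b)=uK_L$, so the sum is direct. The union of $u+1$ supports
has at least $N$ nodes and hence has rank $K$. The remaining claims follow because
$K>uK_L$, with $K=(u+1)K_L$ when $K_L\mid K$.
\end{IEEEproof}

\begin{note}
The condition $K>K_L$ is not stated in~\cite{KPLK}, but it is needed. In a vector
MDS code of dimension $r\alpha$ and length greater than $n_L$, all $n_L$-subsets
can serve as local supports, and the code is optimal in both senses.
\end{note}

\section{Existence of Optimal Codes}\label{sec:exist}

Optimal codes are obtained in~\cite{Raw,Kam13} by taking a subcode of a direct sum
of local codes, selected by Gabidulin precoding. The next theorem follows that
idea, with a subcode in general position as in~\cite{Gop}.

\begin{thm}\label{thm:exist}
Let $\mathcal B$ be a URA code over $\F$ of length $n_L$, distance $\delta$ and
dimension $K_L$, with $a_1=\alpha$. Let $n=mn_L+\Delta$ with $\Delta\ge0$, let
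$K_L\le K\le mK_L$, and put $s=\Pinv(K)$. If $q\ge\binom ns+m+\Delta$, then some
$\C\in\mathcal U$ of length $n$ and dimension $K$ has $m$ disjoint local codes
equal to $\mathcal B$ and meets~\eqref{eq:main} with equality.
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:exist}.
\end{IEEEproof}

Taking $\mathcal B$ to be an MSR or MBR code gives optimal codes with local
regeneration. When $\Delta=0$, every node lies in a local code. For explicit
constructions and smaller fields, which we do not revisit, see~\cite{KPLK,Kri}.

\section{Bound Without Uniform Rank Accumulation}\label{sec:quasi}

The induction of Lemma~\ref{lem:key} also applies when the local codes have no
common profile, provided that we count nodes in place of rank.

\begin{thm}[{\cite[Thm.~8.1]{KPLK}}]\label{thm:quasi}
Let $\C$ have $(r,\delta)$ information locality, and let $\kappa_0$ be the least
size of a subset of $\bigcup_iS_i$ of rank $K$. Then
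\[
d_{\min}\le n-\kappa_0+1-\Big(\Big\lceil\frac{\kappa_0}{r}\Big\rceil-1\Big)(\delta-1).
\]
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:quasi}.
\end{IEEEproof}

The right side decreases with $\kappa_0$. We may therefore replace $\kappa_0$ by
the least size of any set of rank $K$, or by $\lceil K/\alpha\rceil$. This gives
the $\kappa$-bound and the $K$-bound of~\cite{KPLK} and, for $\alpha=1$, the
scalar bounds of~\cite{Gop,Pra}.

\begin{thebibliography}{99}

\bibitem{Dim} A.~G. Dimakis, P.~B. Godfrey, Y.~Wu, M.~J. Wainwright, and
K.~Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE
Trans. Inf. Theory}, vol.~56, no.~9, pp.~4539--4551, 2010.

\bibitem{Gop} P.~Gopalan, C.~Huang, H.~Simitci, and S.~Yekhanin, ``On the
locality of codeword symbols,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~11,
pp.~6925--6934, 2012.

\bibitem{Ram} V.~Ramkumar, S.~B. Balaji, B.~Sasidharan, M.~Vajha, M.~N. Krishnan,
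and P.~V. Kumar, ``Codes for distributed storage,'' \emph{Found. Trends Commun.
Inf. Theory}, vol.~19, no.~4, pp.~547--813, 2022.

\bibitem{Sha} N.~B. Shah, K.~V. Rashmi, P.~V. Kumar, and K.~Ramchandran,
``Distributed storage codes with repair-by-transfer and nonachievability of
interior points on the storage-bandwidth tradeoff,'' \emph{IEEE Trans. Inf.
Theory}, vol.~58, no.~3, pp.~1837--1852, 2012.

\bibitem{Pra} N.~Prakash, G.~M. Kamath, V.~Lalitha, and P.~V. Kumar, ``Optimal
linear codes with a local-error-correction property,'' in \emph{Proc. IEEE ISIT},
2012, pp.~2776--2780.

\bibitem{Pap} D.~S. Papailiopoulos and A.~G. Dimakis, ``Locally repairable
codes,'' in \emph{Proc. IEEE ISIT}, 2012, pp.~2771--2775.

\bibitem{KPLK} G.~M. Kamath, N.~Prakash, V.~Lalitha, and P.~V. Kumar, ``Codes
with local regeneration,'' arXiv:1211.1932, 2012.

\bibitem{Raw} A.~S. Rawat, O.~O. Koyluoglu, N.~Silberstein, and S.~Vishwanath,
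``Optimal locally repairable and secure codes for distributed storage systems,''
arXiv:1210.6954, 2012.

\bibitem{Kam13} G.~M. Kamath, N.~Silberstein, N.~Prakash, A.~S. Rawat,
V.~Lalitha, O.~O. Koyluoglu, P.~V. Kumar, and S.~Vishwanath, ``Explicit MBR
all-symbol locality codes,'' arXiv:1302.0744, 2013.

\bibitem{Kri} M.~N. Krishnan, A.~Narayanan R., and P.~V. Kumar, ``Codes with
combined locality and regeneration having optimal rate, $d_{\min}$ and linear
field size,'' arXiv:1804.00564, 2018.

\bibitem{Wes} T.~Westerb\"ack, R.~Freij-Hollanti, and C.~Hollanti, ``Applications
of polymatroid theory to distributed storage systems,'' arXiv:1510.02499, 2015.

\bibitem{Cad} V.~Cadambe and A.~Mazumdar, ``An upper bound on the size of locally
recoverable codes,'' arXiv:1308.3200, 2013.

\bibitem{Gar} C.~Garnier, J.~Lavauzelle, J.~Nardi, and I.~Zappatore, ``New
perspectives for code locality in the rank metric,'' arXiv:2607.24295, 2026.

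\end{thebibliography}

\appendices

\section{Proof of Theorem~\ref{thm:exist}}\label{app:exist}

Let $\mathcal D$ be the direct sum of $m$ copies of $\mathcal B$ and $\Delta$
single nodes $\F^\alpha$. We call these summands \emph{blocks}.
By~\eqref{eq:mono}, any $t\le n_L$ consecutive terms of the periodic profile have
sum at most $P(t)$. A set $T$ of $s$ nodes, with $t_j$ nodes in the $j$th block,
therefore satisfies
\[
\dim\mathcal D|_T=\sum_jP(t_j)\ge P(s)\ge K .
\]

We make a list of subspaces of $\mathcal D$. For each such $T$, list the kernel
of restriction to $T$, which has codimension at least $K$. For each block, the
kernel of restriction to that block has codimension at most $K$; list a subspace
of this kernel whose codimension in $\mathcal D$ is exactly $K$. The list has at
most $q$ members.

Some $K$-dimensional $\C\subseteq\mathcal D$ meets every listed subspace $Z$
trivially. Indeed, suppose that $\C'$ has this property and $\dim\C'<K$. The
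spaces $\C'+Z$ are proper, and at most $q$ proper subspaces cover at most
$1+q(|\mathcal D|/q-1)<|\mathcal D|$ vectors. Adjoining a vector outside all of
them to $\C'$ preserves the property.

For the subspace $Z$ listed for a block, we have $\C\oplus Z=\mathcal D$, so $\C$
restricts onto the whole block. No nonzero word of $\C$ vanishes on $s$ nodes, so
$d_{\min}\ge n-s+1$. Since $s\le mn_L$, the union of the local supports has rank
$K$. Hence $\C\in\mathcal U$, and Theorem~\ref{thm:main} gives equality.

\section{Proof of Theorem~\ref{thm:quasi}}\label{app:quasi}

Define $P_0(un_L+c)=ur+\min\{c,r\}$ for $u\ge0$ and $0\le c\le n_L$. Let $g(T)$ be
the least size of a set $A\subseteq\bigcup_iS_i$ with $\rho(T\cup A)=K$. We claim
that $g(T)\le P_0(N-|T|)$ whenever $|T|\le N$.

Let $T$ be a largest counterexample. Then $\rho(T)<K$, so $N-|T|=un_L+b$ with
$u\ge0$ and $1\le b\le n_L$. Some nonzero codeword vanishes on $T$. It is nonzero
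on some $S_i$, so $s=|S_i\setminus T|\ge\delta$. Let $B$ consist of
$t=\min\{b,s\}$ nodes of $S_i\setminus T$. The local code corrects $\delta-1$
erasures, so $T$ and any $s-\delta+1$ nodes of $S_i\setminus T$ determine the
symbols on $B$. Therefore
\[
g(T)-g(T\cup B)\ \le\ \min\{t,\,s-\delta+1\}\ \le\ \min\{b,r\}-(b-t).
\]
The second inequality follows from $s-\delta+1\le r$ when $t=b$, and from
$b-\delta+1\le\min\{b,r\}$ when $t=s$. By the maximality of $T$,
\[
g(T\cup B)\le P_0(un_L+b-t)\le ur+b-t .
\]
Adding the two displays gives $g(T)\le P_0(N-|T|)$, a contradiction.

Taking $T=\emptyset$ in the claim gives $\kappa_0\le P_0(N)$. The least $x$ with
$P_0(x)\ge\kappa_0$ is $\kappa_0+(\lceil\kappa_0/r\rceil-1)(\delta-1)$, and the
theorem follows.

\end{document}
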